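\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\br}{\overline{r}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tR}{\widetilde R}
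\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The $K_1$-socle filtration]{The $K_1$-socle filtration of the mod $p$ cohomology of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v\mid p$ be a place of a totally real field $F$ in which $p$ is unramified, and let $\pi$ be the representation of $\GL_2(F_v)$ that a modular Galois representation $\br$ cuts out in the mod $p$ cohomology of Shimura curves. The invariants of $\pi$ under the principal congruence subgroup $K_1$ form the bottom layer of an infinite filtration, the $K_1$-socle filtration. For $\br$ sufficiently generic at $v$, tamely ramified or not, we determine every layer as a representation of $\GL_2(\cO_{F_v})$. Up to a common multiplicity, the layers depend only on the Serre weights of $\br$ at $v$. In the tame case we also compute their constituents from the cohomology of line bundles on products of projective lines.
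\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a sufficiently large finite field $\F$ of characteristic $p$. For an unramified extension $L\neq\Q_p$ of $\Q_p$, the group $\GL_2(L)$ has too many smooth representations over $\F$ for a naive Langlands correspondence \cite{BP}. Following Buzzard, Diamond and Jarvis \cite{BDJ}, one looks for the right ones in the cohomology of Shimura curves, and tries to describe as much of them as possible in local terms.

To be specific, let $F$ be a totally real field in which $p$ is unramified, let $v\mid p$, and put $L=F_v$ and $f=[L:\Q_p]$. A modular representation $\br:\Gal(\overline F/F)\to\GL_2(\F)$ gives rise to an admissible smooth representation $\pi$ of $\GL_2(L)$. Its definition, and the standard global assumptions that we make throughout, are in \S\ref{sec-global}. Let $\brho$ be the restriction of $\br^\vee$ to $\Gal(\overline L/L)$, and $\mathscr D(\brho)$ its set of Serre weights. The socle of $\pi$ under $K=\GL_2(\cO_L)$ consists of $r$ copies of each weight in $\mathscr D(\brho)$, for some $r\geq1$. Let $K_1=1+pM_2(\cO_L)$, let $Z_1$ be its centre, and let $\n$ be the maximal ideal of $\Omega=\F[[K_1/Z_1]]$. The socle filtration of $\pi|_{K_1}$ is
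\[\pi^{K_1}=\pi[\n]\subset\pi[\n^2]\subset\pi[\n^3]\subset\cdots.\]
It exhausts $\pi$, and its layers are finite dimensional representations of $\Gamma=K/K_1$.

Let $D_0^{(n)}(\brho)$ be the largest representation of $K/Z_1$ which is killed by $\n^n$, has socle $\bigoplus_{\sigma\in\mathscr D(\brho)}\sigma$, and contains each $\sigma\in\mathscr D(\brho)$ only once. For $n=1$ this is the representation $D_0(\brho)$ of Breuil and Pa\v sk\=unas. Building on \cite{EGS}, Hu--Wang \cite[Thm.~1.1]{HW1} and Le--Morra--Schraen \cite{LMS} proved that $\pi^{K_1}\cong D_0(\brho)$ at minimal level when $\brho$ is tame and generic, and Le \cite{Le} removed the tameness. The isomorphism $\pi[\n^2]\cong D_0^{(2)}(\brho)^{\oplus r}$ is proved in \cite{BHHMS1,HW2,Wa}. Chan \cite[Thm.~1.5.1]{Ch} treats every $n$ that is small compared with the genericity of $\brho$, which forces $n\leq p/4$. All these results rest on multiplicity one, and multiplicity one must fail for large $n$.

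In this paper we determine all the layers. Let $s$ be the largest integer such that a Frobenius twist of $\Sym^s\F^2$ is a tensor factor of a constituent of $D_0(\brho)$, and put
\[n_0=\Bigl\lfloor\frac{p+1-s}2\Bigr\rfloor,\qquad
w=\begin{cases}f&\text{if $\brho$ is tame,}\\4f&\text{otherwise,}\end{cases}\qquad c=w+1.\]
Let $S=\gr_\n\Omega$, a polynomial ring in $3f$ variables, and let $S_+$ be its irrelevant ideal. In \S\ref{sec-N} we define an explicit $\Gamma$-equivariant graded $S$-module $N(\brho)$. Its components are spaces of sections of line bundles on subvarieties of $(\PP^1)^f$ given by equations $x_j=x_{j-1}^p$.

\begin{theorem}\label{thm-main}
Assume that $\brho$ is $(8w+8f+13)$-generic.
\begin{enumerate}
\item[(i)] For $n\leq n_0$ we have $\pi[\n^n]\cong D_0^{(n)}(\brho)^{\oplus r}$, and $D_0^{(n)}(\brho)$ is multiplicity free. For $n>n_0$ some weight occurs in $\pi[\n^n]$ at least $2r$ times.
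\item[(ii)] For every $n\geq c$ and $1\leq h\leq n_0-c$ there is a $K$-equivariant isomorphism
\[\bigl(\pi[\n^{n+h}]/\pi[\n^n]\bigr)^\vee\cong\Bigl(\n^c\cdot\bigl(\n^{n-c}\otimes_\Omega D_0^{(c+h)}(\brho)^\vee\bigr)\Bigr)^{\oplus r},\]
where $K$ acts diagonally, and on $\n^{n-c}$ by conjugation.
\item[(iii)] If $\brho$ is tame, then for every $n\geq1$ the dual of $\pi[\n^n]$ has a $K$-stable filtration whose associated graded is $\bigl(N(\brho)/S_+^nN(\brho)\bigr)^{\oplus r}$.
\end{enumerate}
\end{theorem}

The genericity gives $n_0>c$. So (i) and (ii) describe every layer as a representation of $\Gamma$, in terms of $\mathscr D(\brho)$ and $r$ alone. Part (iii) yields a closed formula for the constituents of each layer (Corollary \ref{cor-formula}), which shows that the pattern seen for small $n$ does not persist. For instance, if $f=2$ and $\brho$ is irreducible, then $\dim\pi[\n^n]$ equals $2r(p^2-1)n(n+1)$ for small $n$, but $2r(p+1)^2n^2$ for all $n\geq p^2/2$.

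\begin{remark}
The main new assertions are (ii) and (iii). The first half of (i) is essentially Chan's theorem. We reprove it to obtain the exact range and to allow any $r$; all of (i) needs only $12$-genericity. For $L=\Q_p$, the restrictions to $K$ of irreducible representations were described by Morra \cite{Mo}. The socle filtration of $\pi$ under the pro-$p$ Iwahori subgroup $I_1$ was determined in all degrees by Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS3}. We use their theorem in an essential way. It does not give the $K_1$-socle filtration directly, since the generators of $\n$ have degrees $1$, $2$ and $p$ in their filtration, which is moreover not $K$-stable.
\end{remark}

\begin{remark}
Our genericity condition is stronger than that of \cite{HW1}. We do not determine the extensions between distant layers, so we obtain neither $\pi|_K$ nor the invariants under deeper congruence subgroups. For wildly ramified $\brho$ we have (ii) and Theorem \ref{thm-gr}, but no formula as explicit as Corollary \ref{cor-formula}.
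\end{remark}

Section 2 contains the local arguments. We modify the $\n$-adic filtration of $\pi^\vee$ by a bounded shift, so that its graded module agrees in low degrees with $N(\brho)$, whose syzygies also lie in low degrees. An effective Artin--Rees bound, obtained by reweighting the Iwahori filtration, then propagates the agreement to all degrees. This last step is a standard lifting of syzygies, as in \cite{Ei,CdJ}; a comparison of resolutions in low degrees also underlies \cite{BHHMS3}. Section 3 checks the hypotheses of Section 2 for Shimura curves.

\section{Local input}

We keep the notation of the introduction and put $q=p^f$ and $\cS=\Z/f\Z$. Let $(e_j)_{j\in\cS}$ be the standard basis of $\Z^f$. Write $1_A=\sum_{j\in A}e_j$ and $|m|=\sum_j|m_j|$. Products of vectors and inequalities between them are taken componentwise, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed condition holds or not. A \emph{$K$-module} is a finitely generated $\F[[K/Z_1]]$-module.

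Let $V_j$ be the $j$-th Frobenius twist of the standard representation of $\Gamma$, with determinant $\det_j$. The group $K_1/Z_1$ is uniform, so
\[S=\Sym\Bigl(\bigoplus_{j\in\cS}\g_j\Bigr),\qquad\g_j=\Sym^2V_j\otimes{\det}_j^{-1}.\]
This ring is $\N^f$-graded. Commutators in $K_1/Z_1$ are $p$-th powers, so $\Omega/\n^p$ is commutative, and the truncated logarithm gives a $K$-equivariant isomorphism $S/S_+^p\cong\Omega/\n^p$. We use it to view a $K$-module killed by $\n^p$ as a $K$-equivariant $S$-module.

We label weights by the extension graph of \cite{LMS}; see also \cite[\S2.4]{BHHMS1}. Fix a weight $\sigma(0)=\eta\otimes\bigotimes_j\Sym^{k_j}V_j$, where $\eta$ is a character. For $\xi\in\Z^f$ put
\[(s_j(\xi),\ell_j(\xi))=\begin{cases}(k_j+\xi_j,\ -\lceil\xi_j/2\rceil)&\text{if $\xi_{j+1}$ is even,}\\(p-2-k_j-\xi_j,\ k_j+1+\lfloor\xi_j/2\rfloor)&\text{if $\xi_{j+1}$ is odd,}\end{cases}\]
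and $\epsilon(\xi)_j=(-1)^{\xi_{j+1}}$. If the \emph{digits} $s_j(\xi)$ lie in $[0,p-1]$, we have the weight
\[\sigma(\xi)=\eta\otimes\bigotimes_j\bigl(\Sym^{s_j(\xi)}V_j\otimes{\det}_j^{\ell_j(\xi)}\bigr).\]

\begin{lemma}\label{lem-graph}
(i) The map $\xi\mapsto\sigma(\xi)$ is injective.

(ii) If $\sigma(\xi)$ is taken as the origin, the weight labelled $\omega$ is $\sigma(\xi+\epsilon(\xi)\omega)$.

(iii) If $2\leq s_j(\xi)\leq p-3$, then $\g_j\otimes\sigma(\xi)\cong\sigma(\xi-2e_j)\oplus\sigma(\xi)\oplus\sigma(\xi+2e_j)$.
\end{lemma}
\begin{proof}
The definitions give $2\sum_{j=0}^{f-1}p^j\ell_j(\xi)=\sum_{j=0}^{f-1}p^j(k_j-s_j(\xi))+(q-1)[\xi_0\text{ odd}]$, and (ii) follows by comparing digits. Suppose that $\xi$ and $\xi'$ have the same digits. If $\xi_{j+1}\equiv\xi'_{j+1}\pmod2$, then $\xi_j=\xi_j'$. So either $\xi=\xi'$, or all parities differ, in which case the two weights differ by the twist $\det^{(q-1)/2}$. This proves (i), and (iii) is the Clebsch--Gordan rule.
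\end{proof}

We shall use the following result, and its dual. It is proved in \cite[\S\S3--4]{BP} for representations of $\Gamma$, and in \cite[\S2]{HW2} in general (see Thm.~2.23 and Cor.~2.35 there, and also \cite[Thm.~1.2.1]{Ch}). The \emph{box} spanned by $\xi$ and $\xi'$ consists of the $\xi''$ with $\xi_j''$ between $\xi_j$ and $\xi_j'$ for all $j$.

\begin{proposition}\label{prop-known}
Assume that the digits of $\xi$ lie in $[4,p-6]$.

(i) The constituents of the projective cover of $\sigma(\xi)$ over $\F[\Gamma]$ are the $\sigma(\xi+\omega)$ with $\omega\in\{0,\pm1\}^f$.

(ii) Let $W$ be a $K$-module killed by $\n^2$, with cosocle $\sigma(\xi)$, in which $\sigma(\xi)$ occurs once. Then $W$ is multiplicity free. If its socle is $\sigma(\xi')$, its constituents are labelled by the box spanned by $\xi$ and $\xi'$.
\end{proposition}

In particular, a non-split extension between distinct weights in this range joins \emph{adjacent} labels $\xi$ and $\xi\pm e_j$.

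As in \cite[\S1.3]{BHHMS3}, we call $\brho$ \emph{$g$-generic} if its restriction to inertia is, up to twist, of one of the following two forms, with $a=\sum_j(r_j+1)p^j$:
\begin{enumerate}
\item an extension of $1$ by $\omega_f^a$, with $g\leq r_j\leq p-3-g$ for all $j$;
\item $\omega_{2f}^a\oplus\omega_{2f}^{qa}$, with the same bounds for $j\neq0$, and $g+1\leq r_0\leq p-2-g$.
\end{enumerate}
From now on $\brho$ is $g$-generic with $g\geq12$; in particular $p\geq2g+3$. Take for $\sigma(0)$ the dual of an element of $\mathscr D(\brho)$. The lists of \cite[\S11]{BP} say that the duals of the weights in $\mathscr D(\brho^{\rm ss})$ are labelled by the vertices of a unit cube $\square\ni0$, and those in $\mathscr D(\brho)$ by a face $\square'$ of it. We have $\square'=\square$ exactly when $\brho$ is tame. We call $\sigma(\zeta)$ \emph{modular} if $\zeta\in\square'$.

For $\xi\in\Z^f$ let $\bar\xi$ be the point of $\square'$ nearest to $\xi$, and put
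\[\delta_j(\xi)=|\xi_j-\bar\xi_j|,\qquad\nu(\xi)=\sum_j\lfloor\delta_j(\xi)/2\rfloor.\]
Write $\xi'\preceq\xi$ if $\xi'$ lies in the box spanned by $\bar\xi$ and $\xi$. We have $g-\delta_j(\xi)\leq s_j(\xi)\leq p-2-g+\delta_j(\xi)$.

\subsection{The representations $D_0^{(n)}(\brho)$}

Let $E_n=D_0^{(n)}(\brho)^\vee$. It is a direct sum of $K$-modules with modular irreducible cosocles, and $E_{n+1}/\n^nE_{n+1}=E_n$. The constituents of $E_1$ are the $\sigma(\xi)$ with $\nu(\xi)=0$ (see the proof below). Hence $s\leq p-1-g$ and $n_0>g/2$. The next proposition is essentially contained in \cite{Ch}; we deduce it from Proposition \ref{prop-known}.

\begin{proposition}\label{prop-E}
(i) Let $i<n\leq n_0$. The constituents of $\n^iE_n/\n^{i+1}E_n$ are the $\sigma(\xi)$ such that $\nu(\xi)=i$ and no digit of $\xi$ is negative. Each occurs once.

(ii) Let $2n+5\leq g$, and let $E(\xi)\subset E_n$ be the smallest submodule having $\sigma(\xi)$ as a constituent (zero if $\nu(\xi)\geq n$). The constituents of $E(\xi)$ are the $\sigma(\xi')$ with $\xi'\succeq\xi$ and $\nu(\xi')<n$. Moreover
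\begin{equation}\label{eq-gE}
\g_jE(\xi)=\sum_{\xi'=\xi\pm2e_j,\ \xi'\succeq\xi}E(\xi').
\end{equation}
\end{proposition}
\begin{proof}
(i) Let $Q$ be the sum of the projective covers of the modular weights, taken modulo $\n^n$. Then $E_n=Q/\mathfrak rQ$, where $\mathfrak r$ is the radical of $\End_K(Q)$. As $\mathfrak r$ is nilpotent, $E_n$ has the same set of constituents as $\gr_\n Q=(S/S_+^n)\otimes Q/\n Q$. By Proposition \ref{prop-known}(i) and Clebsch--Gordan, all the listed weights occur in $E_n$, and for $n\leq2$ no others do. By Proposition \ref{prop-known}(ii), the summand of $E_2$ with cosocle $\sigma(\zeta)$ is multiplicity free. If $\sigma(\xi)$ occurs in it, the box spanned by $\zeta$ and $\xi$ meets $\square'$ only in $\zeta$, so $\zeta=\bar\xi$. This settles $n\leq2$.

It remains to bound $G=\gr_\n E_n$ from above. The invariant quadric $Q_j\in\Sym^2\g_j$ defines a $\Gamma$-map $G_0\to G_2$. This map vanishes, since $G_0$ has modular cosocle and $G_2$ has no modular constituent. So $Q_jG=0$. Filter $G$ by the submodules generated by the terms of a composition series of $G_0$. A graded piece $G'$ is generated by some $\sigma(\xi^0)$ with $\nu(\xi^0)=0$. By the case $n=2$, every summand of $\g_j\otimes\sigma(\xi^0)$ with $\nu=0$ maps to zero in $G'$.

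Put $a=s_j(\xi^0)$. Let $U_j$ be the quotient of $(\Sym\g_j/Q_j)\otimes\Sym^aV_j$ by the submodule generated by the copy of $\Sym^aV_j$ in degree one. We ignore determinant twists, which are fixed by the central character. A non-zero nilpotent matrix acts on $\Sym^aV_j$ with a single Jordan block, because $a<p$. This gives an exact sequence on $\PP^1$
\[0\to\cO(-a-2)\to\Sym^aV_j\otimes\cO(-2)\to\Sym^aV_j\otimes\cO\to\cO(a)\to0.\]
The degree $u\geq1$ part of $U_j$ is the cokernel on global sections of the middle map twisted by $\cO(2u)$. Hence there is an exact sequence
\[0\to H^1(\cO(2u-a-2))\to U_{j,u}\to H^0(\cO(2u+a)).\]
For $u<n$ we have $a+2u\leq p-1$. So the only possible constituents of $U_{j,u}$ are $\Sym^{a\pm2u}V_j$, each at most once. If we kill one of the two summands of $U_{j,1}$, only the opposite sign survives in each degree, since each degree is a quotient of $\g_j$ tensored with the previous one.

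Now $G'$ is a quotient of the tensor product of the resulting quotients of the $U_j$. Its constituents in degree $i$ are therefore among the $\sigma(\xi^0+2\omega)$ with $|\omega|=i$ and $\nu(\xi^0+2\,\mathrm{sgn}(\omega_j)e_j)=1$ whenever $\omega_j\neq0$. Each $\xi$ with $\nu(\xi)=i$ has this form for exactly one pair $(\xi^0,\omega)$. This proves (i). It also shows that $\sigma(\xi)$ occurs in $\g_jE_n$ whenever it occurs in $E_n$ and $\delta_j(\xi)\geq2$.

(ii) We first work in $E=E_{n+1}$, where all digits lie in $[4,p-6]$. Let $\nu(\xi)<n$ and $\xi'=\xi\pm2e_j\succeq\xi$. Choose a minimal submodule $E'$ such that $\sigma(\xi')$ occurs in $\g_jE'$. By minimality $E'=E(\xi'')$ for some $\xi''$, and $\sigma(\xi')$ occurs in $\g_j\otimes\sigma(\xi'')$. Also $\nu(\xi'')<\nu(\xi')$ by (i). Hence $\xi''=\xi$, which gives the inclusion $\supset$ in \eqref{eq-gE}. By (i) again, $\sigma(\xi')$ occurs in $E(\xi)/\n^2E(\xi)$. Proposition \ref{prop-known}(ii) shows that the midpoint of $\xi$ and $\xi'$ also labels a constituent of $E(\xi)$.

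Passing to $E_n$, we find by induction that $\sigma(\xi')$ occurs in $E(\xi)$ whenever $\xi'\succeq\xi$ and $\nu(\xi')<n$. In particular $\sigma(\xi)$ lies in the summand $E(\bar\xi)$. Conversely, the order ``$\sigma(\xi')$ occurs in $E(\xi)$'' is generated by non-split subquotients of length two. These join adjacent labels with the same nearest point in $\square'$, and such labels are comparable under $\preceq$. So the two orders agree.

Finally, an irreducible quotient $\sigma(\xi')$ of $\g_jE(\xi)$ gives a non-zero map from $E(\xi)$ to the semisimple module $\g_j\otimes\sigma(\xi')$. As $\xi'\neq\xi$, we get $\xi'=\xi\pm2e_j$. This completes \eqref{eq-gE}.
\end{proof}

In the rest of this section $\pi$ is any admissible smooth representation of $K/Z_1$, and $M=\pi^\vee$. We assume that, for some $r\geq1$:
\begin{enumerate}
\item[(H1)] $\pi[\n^2]\cong D_0^{(2)}(\brho)^{\oplus r}$, and $D_0^{(n)}(\brho)^{\oplus r}$ embeds in $\pi$ for every $n$.
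\end{enumerate}

\begin{corollary}\label{cor-low}
For $n\leq n_0$ we have $M/\n^nM\cong E_n^{\oplus r}$.
\end{corollary}
\begin{proof}
We may assume $n\geq2$. Let $D\subset\pi[\n^n]$ be the copy of $D_0^{(n)}(\brho)^{\oplus r}$ given by (H1); it contains $\pi[\n^2]$. Suppose $D\neq\pi[\n^n]$. By maximality of $D$, there is $W\subset\pi[\n^n]$ with cosocle $\sigma\in\mathscr D(\brho)$ such that $W\not\subset D$ and $\rad W\subset D$. Each weight in the cosocle of $\rad W$ is equal or adjacent to $\sigma$, so it does not occur in $D/D^{K_1}$ by Proposition \ref{prop-E}(i). Hence $\rad W\subset D^{K_1}$ and $W\subset\pi[\n^2]\subset D$, a contradiction.
\end{proof}

\subsection{The module $N(\brho)$}\label{sec-N}

Let $\PP=(\PP^1)^{\cS}$, with $H^0(\PP,\cO(e_j))=V_j$. Let $a_j,b_j$ be the standard basis of $V_j$, and let $\Delta_j$ be the $\Gamma$-stable divisor
\[a_{j-1}^pb_j-b_{j-1}^pa_j=0.\]
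These twisted Dickson polynomials are used to describe principal series in \cite{GJ}. Put $\Delta_A=\sum_{j\in A}\Delta_j$, and $\PP_B=\bigcap_{j\notin B}\Delta_j$ for $B\subset\cS$. Then $\PP_\emptyset$ is the reduced scheme $\PP^1(\F_q)$. For $B\neq\emptyset$, projection identifies $\PP_B$ with $(\PP^1)^B$. View $B$ as a periodic subset of $\Z$, and write $j^+$ for the successor of $j$ in it. The degree of $\cO(\kappa)$ on the factor $j\in B$ is $\kappa_{[j,j^+)}$, where
\[\kappa_{[j,j')}=\sum_{j\leq i<j'}p^{i-j}\kappa_i.\]

By a \emph{line bundle of degree $\kappa$} we mean a twist $\cL$ of $\cO(\kappa)$ by a character of $\Gamma$. For $m\in\N^f$ put
\[H_B(\cL)=H^0(\PP_B,\cL),\qquad\cL_m=\cL\otimes\cO(2m)\otimes\prod_j{\det}_j^{-m_j},\qquad B(m)=\{j\in B:m_j=0\}.\]

\begin{definition}
For $B\subset J\subset\cS$ let
\[N^B(J,\cL)=\bigoplus_{m\in\N^f}H_{B\cup J(m)}(\cL_m),\qquad N(J,\cL)=N^\emptyset(J,\cL).\]
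These are $\Gamma$-equivariant $S$-modules: $\g_j$ acts by multiplication of sections, followed by restriction.
\end{definition}

\begin{lemma}\label{lem-reg}
Assume that all $\kappa_j\geq2$. Then $N^B(J,\cL)$ is generated in the multidegrees $1_A$ with $A\subset J\setminus B$, and $\Tor_i^S(N^B(J,\cL),\F)$ lies in total degrees $\leq i+f$.
\end{lemma}
\begin{proof}
Multiplication can only enlarge the set $A=\{j\in J\setminus B:m_j>0\}$. So there is a filtration by submodules whose graded pieces are indexed by $A$. The piece of index $A$ is $H^0(\PP_{J\setminus A},\cL_{1_A}\otimes\Sym\mathcal Q)$, starting in multidegree $1_A$. Here $\mathcal Q$ is the sum of the $\cO(2e_j)$ with $j\notin J\setminus(A\cup B)$.

We apply the method of Kempf and Weyman \cite[Ch.~5]{We}. The kernel $\mathcal K$ of $\bigoplus_j\g_j\otimes\cO\to\mathcal Q$ is a sum over $j$ of bundles $\cO(-e_j)^2$ or $\cO^3$. The Koszul resolution of $\cL_{1_A}\otimes\Sym\mathcal Q$ has terms $S(-i)\otimes\bigwedge^i\mathcal K\otimes\cL_{1_A}$. These are sums of line bundles of non-negative degrees, hence acyclic on $\PP_{J\setminus A}$. Taking sections gives a linear free resolution of the piece.
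\end{proof}

\begin{lemma}\label{lem-small}
Assume $1\leq\kappa_j\leq p-2$ for all $j$, and $H^0(\PP,\cL)=\sigma(\xi)$. Then $H_B(\cL)$ embeds in $H_\emptyset(\cL)$ and has socle $\sigma(\xi)$. Its constituents are the $\sigma(\xi-\epsilon(\xi)1_A)$ with $A\cap B=\emptyset$, each occurring once.
\end{lemma}
\begin{proof}
The Koszul resolution of $\cL|_{\PP_B}$ has the terms $\cL(-\Delta_A)$, $A\cap B=\emptyset$, in homological degree $|A|$. The equation of $\Delta_j$ transforms by $\det_j$, and the $j$-th degree of $\cL(-\Delta_A)$ is $\kappa_j-[j\in A]-p[j+1\in A]$. On the $j$-th factor, $H^1(\cO(-a))=\Sym^{a-2}V_j\otimes\det_j^{1-a}$ for $2\leq a\leq p+1$. So the cohomology of $\cL(-\Delta_A)$ is concentrated in degree $|A|$, where it is $\sigma(\xi-\epsilon(\xi)1_A)$. All terms thus contribute in total degree $0$, which gives the constituents and the injectivity. Finally $H_\emptyset(\cL)$ is a principal series with irreducible socle \cite[\S2]{BP}.
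\end{proof}

For a vertex $\zeta$ of $\square$, let $\varsigma\in\{\pm1\}^f$ be the direction pointing away from $\square$. The orthants $O_\zeta=\zeta+\varsigma\N^f$ partition $\Z^f$. Let $\zeta^\circ$ be the unique point of $\zeta+\varsigma\{0,1\}^f$ with $\epsilon(\zeta^\circ)=\varsigma$. Put
\[J_\zeta=\{j:\zeta_j^\circ=\zeta_j\}=\{j:(-1)^{\zeta_j}=\varsigma_{j-1}\},\]
and let $\cL^\zeta$ be the line bundle of degree $(s_j(\zeta^\circ))_j$ with $H^0(\PP,\cL^\zeta)=\sigma(\zeta^\circ)$.

\begin{definition}
Let $N_\zeta=N(J_\zeta,\cL^\zeta)$ and $N(\brho)=\bigoplus_{\zeta\in\square}N_\zeta$. We grade $N(\brho)$ by placing $N_{\zeta,m}$ in degree $|m|+3|\delta(\zeta)|$. (In the tame case $\delta(\zeta)=0$.)
\end{definition}

By Lemma \ref{lem-reg}, $\Tor_i^S(N(\brho),\F)$ lies in degrees $\leq i+w$. For $\xi=\zeta+\varsigma u\in O_\zeta$ put
\[m_j(\xi)=\begin{cases}\lceil u_j/2\rceil&\text{if }j\in J_\zeta,\\\lfloor u_j/2\rfloor&\text{if }j\notin J_\zeta,\end{cases}\qquad d(\xi)=|m(\xi)|+3|\delta(\zeta)|.\]
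Since $\delta(\xi)=u+\delta(\zeta)$, we have $d(\xi)\geq\nu(\xi)$.

\begin{proposition}\label{prop-compare}
Let $2n+5\leq g$ and $E=E_n$, and put $\Fil^iE=\sum_{d(\xi)\geq i}E(\xi)$. Then $\n\Fil^iE\subset\Fil^{i+1}E$, with equality for $i\geq w$. In degrees $<n$, the equivariant graded $S$-modules $\gr E$ and $N(\brho)$ are isomorphic.
\end{proposition}
\begin{proof}
Let $\xi\preceq\xi'=\xi\pm e_j$. If both points lie in one orthant, then $m(\xi)\leq m(\xi')$. Otherwise they lie in orthants $O_\zeta$ and $O_{\zeta'}$ with $|\delta(\zeta')|=|\delta(\zeta)|+1$, and they have the same $u$, with $u_j=0$. The sets $J_\zeta$ and $J_{\zeta'}$ differ at most in $j$ and $j+1$. Hence $d(\xi')\geq d(\xi)+2$ in this case.

By Proposition \ref{prop-E}(ii), the constituents of $\Fil^iE$ are therefore those with $d\geq i$, and $\n\Fil^iE\subset\Fil^{i+1}E$. If $d(\xi)>w$, then $m_j(\xi)\geq2$ for some $j$, so that $E(\xi)\subset\g_jE(\xi-2\varsigma_je_j)\subset\n\Fil^{d(\xi)-1}E$. This gives the equality.

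The same facts show that, in degrees $<n$, $\gr E$ is a direct sum of multiplicity free $\Gamma$-representations $E_{\zeta,m}$, with constituents labelled by the $\xi\in O_\zeta$ with $m(\xi)=m$. The socle of $E_{\zeta,m}$ is $\sigma(\zeta^\circ+2\varsigma m)$. Moreover $\g_j$ maps $E_{\zeta,m}$ into $E_{\zeta,m+e_j}$, and the socle of the first onto the socle of the second.

By Lemma \ref{lem-small}, the $N_{\zeta,m}$ have exactly the same description. Embed $E_{\zeta,m}$ and $N_{\zeta,m}$ in the injective envelope of their socle. Their sum contains that weight once, so it is multiplicity free by Proposition \ref{prop-known}(ii). Hence they coincide.

Choose isomorphisms $N_{\zeta,m}\cong E_{\zeta,m}$. The socle of $N_{\zeta,m+e_j}$ occurs once in $\g_j\otimes N_{\zeta,m}$, so there is at most one map $\g_j\otimes N_{\zeta,m}\to N_{\zeta,m+e_j}$ up to scalars. The two multiplications thus differ by scalars $c_{m,j}\neq0$. Commutativity of $S$, tested on socles, gives $c_{m,j}c_{m+e_j,i}=c_{m,i}c_{m+e_i,j}$. We can therefore rescale the isomorphisms so that all $c_{m,j}=1$.
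\end{proof}

We can now show that the range $n\leq n_0$ is optimal.

\begin{proposition}\label{prop-sharp}
For $n>n_0$ the module $E_n$ is not multiplicity free.
\end{proposition}
\begin{proof}
We may take $n=n_0+1$. Then $s'=s+2n_0$ is $p$ or $p+1$. Choose $j$ and $\xi$ with $\nu(\xi)=0$ and $s_j(\xi)=s$, and with $\sum_is_i(\xi)$ maximal subject to this. Then $\nu(\xi+2\epsilon(\xi)_ie_i)>0$ for all $i$. It follows that $\bar\xi=\xi-\epsilon(\xi)1_A$ for some $A$, and that no point of $\square'$ has $j$-th coordinate $\xi_j+t\epsilon(\xi)_j$ with $t>0$.

Let $H^0(\PP,\cL)=\sigma(\xi)$, and write $H_\emptyset(\cL)=\Ind_{\mathbf B(\F_q)}^\Gamma\chi$ with $\mathbf B$ the Borel subgroup. Let $\Pi$ be the largest quotient of $\F[[K]]\otimes_{\F[[\mathbf B(\cO_L)]]}\chi$ killed by $\n^n$ and by the $\g_i$ with $i\neq j$. Decomposing over $\PP^1(\F_q)$ gives
\[\gr_\n\Pi=\bigoplus_{t=0}^{n_0}H_\emptyset(\cL_{te_j}).\]
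No term with $t\geq1$ has a modular constituent. If $s+2t\leq p-2$, this follows from Lemma \ref{lem-small}. Otherwise the $j$-th digit of every constituent is $\leq2$ or $\geq p-3$, by \cite[\S2]{BP}.

Let $\Pi'\subset\Pi$ be the submodule with cosocle $\sigma(\bar\xi)$. Its image in $H_\emptyset(\cL)$ contains the socle $\sigma(\xi)$ and lies in $H_{\cS\setminus A}(\cL)$, whose only modular constituent is $\sigma(\bar\xi)$. So $\Pi'$ is a quotient of $E_n$. For the induced filtration, $\gr\Pi'$ contains the image $W_t$ of $H^0(\PP,\cL_{te_j})$ in $H_\emptyset(\cL_{te_j})$, for each $t\leq n_0$.

For $t<n_0$ the representation $H^0(\PP,\cL_{te_j})$ is irreducible, hence equal to $W_t$. Now $\Sym^{s'}V_j$ surjects onto $\Sym^{2p-2-s'}V_j\otimes\det_j^{s'-p+1}$ with kernel of dimension $\leq4$. So $H^0(\PP,\cL_{n_0e_j})$ surjects onto $W_{n_0-1}$ or $W_{n_0-2}$, with kernel of dimension $<\dim W_0$. On the other hand, multiplication by a power of an anisotropic quadratic form embeds the vector space $W_0$ in $W_{n_0}$. Hence $W_{n_0-1}$ or $W_{n_0-2}$ is a constituent of $W_{n_0}$, and it occurs twice in $\Pi'$.
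\end{proof}

\subsection{An Artin--Rees bound}

Let $\Lambda=\F[[I_1/Z_1]]$, with maximal ideal $\m$. Let $T\subset K$ be the group of diagonal Teichm\"uller matrices, and $\alpha_j$ the $j$-th Frobenius twist of its positive root. By \cite[\S5]{BHHMS1}, $\gr_\m\Lambda$ is generated by elements $y_j,z_j$ of eigencharacters $\alpha_j,\alpha_j^{-1}$. The commutators $h_j=[y_j,z_j]$ are central, and the quotient by them is the polynomial ring $\F[y,z]$ in $2f$ variables.

The group $T$ acts on the $I_1$-coinvariants of $\sigma(\xi)$ by $\chi_\xi=\chi_0\prod_j\alpha_j^{\ell_j(\xi)}$. Put
\[\mathscr X=\{\xi\in\Z^f:\ \xi-\epsilon(\xi)1_A\in\square'\text{ for some }A\subset\cS\}\subset[-2,2]^f.\]
By \cite[\S4]{Br}, the $\chi_\xi^{-1}$ with $\xi\in\mathscr X$ are the characters of $D_0(\brho)^{I_1}$. The intersection of $\mathscr X$ with a class modulo $2$ is a product of subsets of $\Z$, each with at most two elements. For $\xi\in\mathscr X$, put $t_j(\xi)=y_j$ (resp.\ $z_j$) if $\mathscr X$ contains a point $\xi'=\xi\pm2e_j$ with $\chi_{\xi'}=\chi_\xi\alpha_j$ (resp.\ $\chi_\xi\alpha_j^{-1}$). Otherwise put $t_j(\xi)=y_jz_j$. The $t_j(\xi)$ generate the ideal $\mathfrak a(\xi)\subset\F[y,z]$ of \cite[Def.~3.57]{BHHMS2}.

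In the rest of this section we assume that $g\geq8w+8f+13$, so that $p\geq32f+29$, and we add a second hypothesis:
\begin{enumerate}
\item[(H2)] $\gr_\m M\cong\bigoplus_{\xi\in\mathscr X}\bigl(\chi_\xi\otimes\F[y,z]/\mathfrak a(\xi)\bigr)^{\oplus r}$ as graded $\gr_\m\Lambda$-modules with $T$-action.
\end{enumerate}

\begin{proposition}\label{prop-AR}
Write $M=P/R$ with $P$ finite free over $\Omega$. Then $R\cap\n^{3l+4f-2}P\subset\n^lR$ for all $l\geq1$.
\end{proposition}
\begin{proof}
We have $\Tor_1^\Omega(\Omega/\n^i,M)=(R\cap\n^iP)/\n^iR$. The assertion says that a natural map between two such groups vanishes, so we may choose the presentation. Lift the generators in (H2) to $T$-eigenvectors of $M$, and let $P$ be the free $\Lambda$-module on them. We write $\mathbf e_\xi$ for any of the $r$ basis vectors attached to $\xi$.

\emph{Step 1: a new valuation.} The group $I_1/Z_1$ is the product of its upper unipotent, lower unipotent and diagonal subgroups. Choose $T$-eigenvectors $Y_j$, $Z_j$, $X_j$ which are coordinates of their respective Iwasawa algebras and lift $y_j$, $z_j$, $h_j$. Call $Y^aZ^b\mathbf e_\xi$ \emph{standard} if $y^az^b\notin\mathfrak a(\xi)$. By (H2), the standard monomials form a topological basis of $M$.

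Put $\lambda=2p/5$. Give the three subgroups the Moy--Prasad depths $\frac1{\lambda+1}$, $\frac\lambda{\lambda+1}$ and $1$. These exceed $\frac1{p-1}$, so they define a $p$-valuation on $I_1/Z_1$. By Lazard's theory \cite[III.2.3]{La}, we obtain after rescaling a valuation on $\Lambda$ with
\[\val(Y^aZ^bX^{b'})=|a|+\lambda|b|+(\lambda+1)|b'|.\]
The valuation of a series in these monomials is the minimum over its terms. In the graded ring, the symbols of the $X_j$ are again central, and the quotient by them is $\F[y,z]$. Extend $\val$ to $P$ by
\[\val(\mathbf e_\xi)=\sum_j[\xi_{j+1}\text{ odd}]\,\beta_j,\qquad\beta_j=k_j+1-p/2.\]
Note that $|\beta_j|\leq p/2-g-1$.

\emph{Step 2: the relations keep their leading terms.} Let $t$ be $X_j$, or the lift $Y_j$, $Z_j$ or $Y_jZ_j$ of $t_j(\xi)$. In $M$, the element $t\mathbf e_\xi$ is a series of non-constant standard monomials $Y^aZ^b\mathbf e_{\xi''}$ with the same eigencharacter. That character is $\chi_{\xi'}$ for some $\xi'\in\mathscr X$ with $\xi'\equiv\xi\pmod2$. We claim that each of these monomials satisfies
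\begin{equation}\label{eq-gap}
\val(Y^aZ^b\mathbf e_{\xi''})-\val(\mathbf e_\xi)>\lambda+1.
\end{equation}

Put $u=a-b$, which is non-zero as all $a_ib_i=0$. Equality of the characters gives integers $\gamma_i$, $i\in\cS$, with $u_i=\ell_i(\xi')-\ell_i(\xi'')+p\gamma_{i+1}-\gamma_i$. Put
\[\varepsilon_i=[\xi_{i+1}\text{ odd}]-[\xi''_{i+1}\text{ odd}],\qquad\mu_i=\varepsilon_i+2\gamma_{i+1},\qquad\mu=\max_i|\mu_i|.\]
Since $\mathscr X\subset[-2,2]^f$ and $|\gamma_i|\leq(\mu+1)/2$, we have
\[|u_i-\mu_ip/2-\varepsilon_i\beta_i|\leq(\mu+5)/2.\]
The left side of \eqref{eq-gap} is $\sum_i\phi_i$, where $\phi_i=\max(u_i,-\lambda u_i)-\varepsilon_i\beta_i$. There are three cases.
\begin{enumerate}
\item[--] If $\mu=0$, then all $\varepsilon_i$ and $\gamma_i$ vanish. So $\xi'\equiv\xi''\pmod2$ and $u=\ell(\xi')-\ell(\xi'')$. Choose $i$ with $u_i\neq0$. Replacing the $i$-th coordinate of $\xi''$ by $\xi_i'$ gives a point of $\mathscr X$, so $t_i(\xi'')$ divides $y^az^b$. This contradicts standardness.
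\item[--] Let $1\leq\mu\leq f+2$. If $\mu_i=0$, then $\varepsilon_i=0$ and $\phi_i\geq0$. If $\mu_i>0$, then $\phi_i\geq p/2-(f+7)/2>\lambda+1$. If $\mu_i<0$, then $u_i\leq-g-1+(f+7)/2\leq-3$, so $\phi_i\geq3\lambda-p/2>\lambda+1$.
\item[--] If $\mu\geq f+3$, then $\sum_i\phi_i\geq\max_i|u_i|-fp/2\geq(\mu-1-f)p/2-(\mu+5)/2>\lambda+1$.
\end{enumerate}
This proves \eqref{eq-gap}. As $\val(t)\leq\lambda+1$, we obtain finitely many relations $\varrho\in R$ whose symbols for $\val$ are those of the $t\mathbf e_\xi$.

\emph{Step 3: division.} The graded module of $P$ is spanned by the multiples of these symbols and by the standard monomials. By successive approximation, every $x\in P$ can be written as $\sum_\varrho x_\varrho\varrho+x_0$, where $\val(x_\varrho)+\val(\varrho)\geq\val(x)$ and $x_0$ is a series of standard monomials. If $x\in R$, then $x_0=0$.

Elements of $\n$ have valuation $\geq\lambda$, and the numbers $\val(\mathbf e_\xi)$ differ by at most $fp/2$. So for $x\in R\cap\n^{3l+4f-2}P$ we get
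\[\val(x_\varrho)\geq(3l+4f-2)\lambda-(\lambda+1)-fp/2>p(l-1)+f(p-1).\]
A monomial $Y^aZ^bX^{b'}$ lies in $\n^i\Lambda$ for $i=\sum_j\lfloor a_j/p\rfloor+|b|+|b'|$, and its valuation is at most $pi+f(p-1)$. Hence $x_\varrho\in\n^l\Lambda$ and $x\in\n^lR$.
\end{proof}

\subsection{The structure of $\pi^\vee$}

Put $n_1=4w+4f+4$, so that $2n_1+5\leq g$. Let $E=E_{n_1}$ and $N=N(\brho)^{\oplus r}$. We identify $M/\n^{n_1}M$ with $E^{\oplus r}$, and $\gr E^{\oplus r}$ with $N$ in degrees $<n_1$. By Lemma \ref{lem-reg}, the graded free $S$-module
\[P=\Bigl(\bigoplus_{\zeta\in\square}\ \bigoplus_{A\subset J_\zeta}S\otimes N_{\zeta,1_A}\Bigr)^{\oplus r}\]
surjects onto $N$. Let $R$ be the kernel. Let $\tP$ be the filtered free $\Omega$-module on the same generators, so that $\gr\tP=P$ and
\[\n^i\tP\subset\Fil^i\tP\subset\n^{i-w}\tP.\]
Lift a basis of $N_{\zeta,1_A}\subset\gr E$ to $E(\zeta+\varsigma1_A)$, in each copy of $E$, and then to $M$. This defines $\varphi:\tP\to M$. Let $\tR$ be its kernel, and put $\Fil^iM=\varphi(\Fil^i\tP)$.

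By Proposition \ref{prop-compare} and Nakayama's lemma, $\Fil^w\tP$ maps onto $\Fil^wE^{\oplus r}$. The same then holds for every $\Fil^i$. Hence $\varphi$ is surjective, and $\Fil^iM$ is the preimage of $\Fil^iE^{\oplus r}$ for $i\leq n_1$. As $\Fil^{i+1}M=\n\Fil^iM$ for $i\geq w$, the filtration of $M$ is $K$-stable. Moreover
\begin{equation}\label{eq-agree}
\gr\tR\text{ and }R\text{ coincide in degrees }<n_1.
\end{equation}

\begin{theorem}\label{thm-gr}
We have $\gr\tR=R$, so that $\gr M\cong N(\brho)^{\oplus r}$ as $\Gamma$-equivariant graded $S$-modules. Moreover $\tR\cap\n^n\tP\subset\n^{n-c}\tR$ for all $n\geq c$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-reg}, the minimal generators of $R$ have degrees in $[1,w+1]$, and their syzygies are generated in degrees $\leq w+2$. Lift the generators to $\tR$ by \eqref{eq-agree}. This gives a filtered map $\psi:\tP_1\to\tR$ with $\tP_1$ filtered free. By \eqref{eq-agree} again,
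\[\tR\cap\Fil^i\tP=\psi(\Fil^i\tP_1)+\tR\cap\Fil^{n_1}\tP\qquad(i\leq n_1).\]
Since $n_1-w=3(w+2)+4f-2$, Proposition \ref{prop-AR} gives $\tR\cap\Fil^{n_1}\tP\subset\n^{w+2}\tR$. Taking $i=0$, Nakayama's lemma shows that $\psi$ is surjective. Hence $\n^{w+2}\tR\subset\psi(\Fil^{w+3}\tP_1)$, and therefore
\begin{equation}\label{eq-strict}
\tR\cap\Fil^i\tP=\psi(\Fil^i\tP_1)
\end{equation}
for $i\leq w+3$. It follows that every homogeneous syzygy of degree $\leq w+2$ is the symbol of an element of $\ker\psi$. The same is then true of every homogeneous syzygy.

Given $0\neq x\in\tR$, choose a preimage in $\tP_1$ of maximal filtration degree. Its symbol is not a syzygy, so it maps to the symbol of $x$. Thus \eqref{eq-strict} holds for all $i$, and $\gr\tR=R$. The resulting isomorphism $N\cong\gr M$ is equivariant, because it is so on generators. Finally, \eqref{eq-strict} gives $\tR\cap\n^n\tP\subset\psi(\Fil^n\tP_1)\subset\n^{n-w-1}\tR$.
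\end{proof}

\begin{corollary}\label{cor-window}
For $n\geq c$ and $1\leq h\leq n_0-c$ there is an isomorphism of $K$-modules
\[\bigl(\n^c\cdot(\n^{n-c}\otimes_\Omega E_{c+h})\bigr)^{\oplus r}\cong\n^nM/\n^{n+h}M.\]
\end{corollary}
\begin{proof}
By Corollary \ref{cor-low} we have $E_{c+h}^{\oplus r}\cong M/\n^{c+h}M$. Multiplication gives a $K$-equivariant map
\[\n^{n-c}\otimes_\Omega M/\n^{c+h}M=\n^{n-c}\tP/(\n^{n-c}\tR+\n^{n+h}\tP)\longrightarrow M/\n^{n+h}M.\]
It sends the image of $\n^n\tP$ onto $\n^nM/\n^{n+h}M$. It is injective on that image, because $\tR\cap\n^n\tP\subset\n^{n-c}\tR$.
\end{proof}

\subsection{An auxiliary lemma}

To return from $\Fil$ to the $\n$-adic filtration, we need to understand the restriction maps between the $H_B(\cL)$ in large degrees. Let $\cL$ have degree $\kappa$ with all $\kappa_j\geq1$, and let $B_0\subset J\subset\cS$. There are unique positive real numbers $\tau_j$, $j\in\cS$, with
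\[\tau_j=1\quad(j\in B_0),\qquad p\tau_j=\kappa_{j-1}+\tau_{j-1}\quad(j\notin B_0).\]
Put $C=C(\cL,B_0)=\{j:\tau_j>1\}$. This set is disjoint from $B_0$.

\begin{lemma}\label{lem-aux}
(i) For $B_0\subset B\subset J\setminus C$, the map $H_B(\cL)\to H_{B_0}(\cL)$ is injective. There are subspaces $G_B$ such that $H_B(\cL)=\bigoplus_{B\subset B'\subset J\setminus C}G_{B'}$ for all such $B$. With $A=J\setminus(C\cup B)$, we have
\[H_B(\cL)\Big/\sum_{j\in A}H_{B\cup\{j\}}(\cL)\cong H^{|A|}\bigl(\PP_{J\setminus C},\cL(-\Delta_A)\bigr).\]

(ii) If $\cL'$ has degree $\kappa'\geq\kappa$, then $H_B(\cL')\to H_{B\setminus C}(\cL')$ is surjective for every $B\subset\cS$.
\end{lemma}
\begin{proof}
If $j<j'$ and $(j,j']$ does not meet $B_0$, then
\begin{equation}\label{eq-tau}
\kappa_{[j,j')}=p^{j'-j}\tau_{j'}-\tau_j.
\end{equation}

(i) Let $B_0\subset B\subsetneq B'\subset J\setminus C$. On $\PP_{B'}$, the bundle $\cL(-\Delta_{B'\setminus B})$ is resolved by the complex of acyclic sheaves
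\[\cL|_{\PP_{B'}}\to\bigoplus_{j\in B'\setminus B}\cL|_{\PP_{B'\setminus\{j\}}}\to\cdots\to\cL|_{\PP_B}.\]
Its degree on the factor $j\in B'$ is $\kappa_{[j,j^+)}-[j\notin B]-p^{j^+-j}[j^+\notin B]$. By \eqref{eq-tau}, this is negative exactly when $j^+\notin B$. So its cohomology is concentrated in degree $|B'\setminus B|$, and the complex of global sections is exact except at the last term. The case $|B'\setminus B|=1$ gives the injectivity, and the case $B'=J\setminus C$ gives the displayed isomorphism.

Let $G_B$ be a complement of $\sum_{j\in A}H_{B\cup\{j\}}(\cL)$ in $H_B(\cL)$. Then $H_B(\cL)=\sum_{B'\supset B}G_{B'}$. Exactness gives $\dim G_B=\sum_{B'\supset B}(-1)^{|B'\setminus B|}\dim H_{B'}(\cL)$. By M\"obius inversion, the sum is direct.

(ii) Choose $j_0$ with $\tau_{j_0}$ minimal. Call $j$ \emph{low} if $j\notin C$ or $j\equiv j_0$. We claim that $\kappa_{[j,j')}\geq p^{j'-j}$ if $j'\in C$ and $[j,j')$ contains a low index. It suffices to treat the case where $j$ is the last low index before $j'$. Then $\tau_j\leq\tau_{j'}$, and \eqref{eq-tau} gives $\kappa_{[j,j')}\geq(p^{j'-j}-1)\tau_{j'}>p^{j'-j}-1$, as claimed.

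Choose $j_1\in B\setminus C$, or $j_1=j_0$ if this set is empty. Starting from $B\setminus C$, add the elements of $B\cap C$ one at a time, in decreasing order of their representatives in $(j_1,j_1+f]$. Suppose that adding $j'$ produces the set $B'$, and let $j$ be the predecessor of $j'$ in $B'$. Either $j\in B\setminus C$ or $j\leq j_1$, so $[j,j')$ contains a low index. By the claim, all degrees of $\cL'(-\Delta_{j'})$ on $\PP_{B'}$ are $\geq-1$. So its $H^1$ vanishes, and $H_{B'}(\cL')\to H_{B'\setminus\{j'\}}(\cL')$ is surjective.
\end{proof}

\subsection{The tame case}

Assume now that $\brho$ is tame, so that $w=f$. Lift bases of the subspaces $\g_j\subset\Omega/\n^p$ to $\Omega$. Ordered monomials in these lifts define linear maps $S\to\Omega$ and $P\to\tP$, written $x\mapsto\tilde x$. The composite $P\to\tP\to E^{\oplus r}$ is $S$-linear. Commutators lie in $\n^p$, so for homogeneous $a\in S$ and $x\in P$ we have
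\begin{equation}\label{eq-comm}
\tilde a\tilde x\equiv\widetilde{ax}\pmod{\Fil^{\deg a+\deg x+f}\tP}.
\end{equation}

Fix $\zeta$ and one of the $r$ copies, and write $J=J_\zeta$ and $\cL=\cL^\zeta$. For $m\in\N^f$ and $J(m)\subset B\subset J$, define a submodule of $P$ by
\[P[m,B]=\bigoplus S_u\otimes N_{\zeta,1_A},\]
the sum being over $u\in\N^f$ and $A\subset J$ with $2u+1_A\geq2m-1_{J\setminus B}$. It is contained in $S_+^{|m|-|J\setminus B|}P$. Let $P_m^B$ be its part of multidegree $m$, which is the sum of the terms with $A\subset J\setminus B$ and $u=m-1_A$. Its part of multidegree $m'$ is then $P_{m'}^{B(m'-m)}$ if $m'\geq m$, and zero otherwise. By Lemma \ref{lem-reg}, $P_m^B$ surjects onto $H_B(\cL_m)$. Let $R_m^B\subset R$ be the kernel.

\begin{lemma}\label{lem-lift}
For $x\in R_m^B$ there is $x'\in P[m,B]$, with all components of degree $>|m|$, such that $\tilde x+\tilde x'\in\tR+\Fil^{|m|+f}\tP$.
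\end{lemma}
\begin{proof}
First let $|m|\leq f+1$, and put $\xi=\zeta+\varsigma(2m-1_{J\setminus B})$. By \eqref{eq-gE} and the choice of $\varphi$, the module $P[m,B]$ maps into $E(\xi)$. Compare constituents using Proposition \ref{prop-E}(ii) and Lemma \ref{lem-small}. In degrees $<n_1$ we find
\[\gr E(\xi)=\bigoplus_{m'\geq m}H_{B(m'-m)}(\cL_{m'}),\]
which is the image of $P[m,B]$. The image of $x$ lies in $E(\xi)\cap\Fil^{|m|+1}E$. Successive approximation gives $x'$ such that $x+x'$ maps into $\Fil^{n_1}E$. Then $\tilde x+\tilde x'\in\tR+\Fil^{n_1}\tP$, and $n_1\geq|m|+f$.

In general, apply Lemma \ref{lem-reg} to $N^B(J,\cL)$. It shows that $x$ is a sum of products $ax_1$ with $a\in S_{m-m^1}$ and $x_1\in R_{m^1}^{B_1}$, where $|m^1|\leq f+1$ and $B_1=B\cup J(m^1)$. We have $aP[m^1,B_1]\subset P[m,B]$, so the first case and \eqref{eq-comm} give the result.
\end{proof}

\begin{theorem}\label{thm-tame}
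For every $n$, the filtration induced by $\Fil$ on $\n^nM$ satisfies $\gr(\n^nM)=S_+^nN$. Hence $\gr(M/\n^nM)\cong N/S_+^nN$.
\end{theorem}
\begin{proof}
The inclusion $\supset$ is clear. For the other one, it suffices to show that every non-zero homogeneous $x\in R\cap S_+^nP$ is the symbol of an element of $\tR\cap\n^n\tP$. Indeed, take a non-zero element of $\n^nM$, and a preimage in $\n^n\tP$ of maximal filtration degree. The symbol of this preimage then lies in $S_+^nP$ and not in $R$.

We may assume that $x$ lies in the summand fixed above and has multidegree $m$. Then $|m|\geq n$, so $\Fil^{|m|+f}\tP\subset\n^n\tP$. It is therefore enough to find $x'\in S_+^nP$, with all components of degree $>|m|$, such that
\begin{equation}\label{eq-goal}
\tilde x+\tilde x'\in\tR+\Fil^{|m|+f}\tP.
\end{equation}

Let $\mathcal B$ be the set of $B$ with $J(m)\subset B\subset J$ and $|J\setminus B|\leq|m|-n$, and let $C=C(\cL_m,J(m))$. Then
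\[x\in\sum_{B\in\mathcal B}P_m^B\subset\sum_{B\in\mathcal B}P_m^{B\setminus C}.\]
Lift each space $G_{B'}$ of Lemma \ref{lem-aux}(i) to $P_m^{B'}$. Then $P_m^{B\setminus C}$ is the sum of $R_m^{B\setminus C}$ and some of these lifts. The sum of the $G_{B'}$ is direct in $N_{\zeta,m}$, and $x$ maps to zero there. Hence $x\in\sum_{B\in\mathcal B}R_m^{B\setminus C}$. Lemma \ref{lem-lift} now gives a solution of \eqref{eq-goal} with
\[x'\in\sum_{B\in\mathcal B}P[m,B\setminus C].\]

It remains to move $x'$ into $S_+^nP$. Let $y\in P[m,B\setminus C]$ be one of its terms, of multidegree $m'$. Put $B'=B(m'-m)$, so that $y\in P_{m'}^{B'\setminus C}$. By Lemma \ref{lem-aux}(ii) there is
\[y'\in P_{m'}^{B'}\subset P[m,B]\subset S_+^nP\quad\text{with}\quad y-y'\in R_{m'}^{B'\setminus C}.\]
Apply Lemma \ref{lem-lift} to $y-y'$. Without affecting \eqref{eq-goal}, we may replace $y$ by $y'$ plus terms of degree $>|m'|$ in $P[m',B'\setminus C]\subset P[m,B\setminus C]$. Terms of degree $\geq|m|+f$ may be discarded, so this process ends after finitely many steps.
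\end{proof}

\begin{corollary}\label{cor-formula}
For every $n\geq0$, the dual of $\pi[\n^{n+1}]/\pi[\n^n]$ has a $\Gamma$-stable filtration whose associated graded is the sum of $r$ copies of
\[\bigoplus_{\zeta\in\square}\ \bigoplus_{m\in\N^f}\ \bigoplus_AH^{|A|}\bigl(\PP_{J_\zeta\setminus C},\,\cL_m^\zeta(-\Delta_A)\bigr).\]
Here $C=C(\cL_m^\zeta,J_\zeta(m))$, and $A$ runs over the subsets of $J_\zeta\setminus(C\cup J_\zeta(m))$ with $|m|-n$ elements.
\end{corollary}
\begin{proof}
The space $(S_+^nN_\zeta)_m$ is the sum of the images of the $H_B(\cL_m)$ with $B\in\mathcal B$. By Lemma \ref{lem-aux}(ii), these images are the $H_{B\setminus C}(\cL_m)$. So it is the sum of the $G_{J\setminus(C\cup A)}$ with $|A|\leq|m|-n$. Now apply Lemma \ref{lem-aux}(i) and Theorem \ref{thm-tame}.
\end{proof}

By the K\"unneth formula, each summand is either a principal series or a tensor product of Frobenius twists of symmetric powers and their duals, up to a character.

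\begin{example}
Let $f=2$ and let $\brho$ be irreducible. Two of the $J_\zeta$ equal $\{0\}$, with $\cL^\zeta$ of degrees $(r_0,r_1+2)$ and $(p-1-r_0,p-1-r_1)$. The other two equal $\{1\}$, with degrees $(r_0+1,p-2-r_1)$ and $(p-r_0,r_1+1)$.

For $J=\{0\}$ and degree $\kappa$, put $a_m=\kappa_0+2m_0+p(\kappa_1+2m_1)$. The component of multidegree $m$ has dimension $a_m+1$ if $m_0=0$, and $q+1$ otherwise. Modulo $S_+^n$, the components with $|m|<n$ survive. Those with $|m|=n$ and $m_0>0$ contribute a further $\max(0,q-a_m)$ each. The case $J=\{1\}$ is symmetric.

Summed over the four vertices, the components with $|m|<n$ give $2(p+1)^2n^2$. This is $\frac1r\dim\pi[\n^n]$ once $2n\geq q$. As long as all $a_m\leq q$, the extra terms bring the total to $2(p^2-1)n(n+1)$.
\end{example}

\section{Global input}\label{sec-global}

\subsection{Cohomology of Shimura curves}

We use the setting of \cite[\S8]{BHHMS1}, which is also that of \cite{Wa} and \cite{BHHMS3}. Let $F$ and $v$ be as in the introduction. Let $D\neq M_2(\Q)$ be a quaternion algebra over $F$, split above $p$ and at exactly one infinite place, and let $X_U$ be its Shimura curve of level $U$. Let $\br:G_F\to\GL_2(\F)$ be continuous, where $G_F=\Gal(\overline F/F)$.

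\medskip\noindent\textbf{Assumptions.}
\begin{enumerate}
\item[(a)] The restriction of $\br$ to $\Gal(\overline F/F(\mu_p))$ is absolutely irreducible.
\item[(b)] At all places above $p$, $\br$ is generic in the sense of \cite[\S11]{BP}, and $\brho$ is $12$-generic.
\item[(c)] At each finite place prime to $p$ where $D$ or $\br$ ramifies, the framed deformation ring of $\br$ is formally smooth over $W(\F)$.
\end{enumerate}
\medskip

For each $v'\mid p$ other than $v$, choose a Serre weight $\sigma_{v'}$ of $\br^\vee$ at $v'$. Choose a level $U^v$ away from $v$ as in \cite[\S8.4]{BHHMS1}. We put
\[\pi=\varinjlim_{U_v}\Hom_{\prod_{v'}\GL_2(\cO_{F_{v'}})}\Bigl(\bigotimes_{v'}\sigma_{v'},\ \Hom_{G_F}\bigl(\br,H^1_{\text{\'et}}(X_{U^vU_v,\overline F},\F)\bigr)\Bigr)\]
and assume that $\pi\neq0$. It is admissible and has a central character.

\subsection{Consequences}

We collect the known results that we need.

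\begin{theorem}\label{thm-known}
There is an integer $r\geq1$ such that:
\begin{enumerate}
\item[(i)] $\pi[\n^2]\cong D_0^{(2)}(\brho)^{\oplus r}$;
\item[(ii)] $M=\pi^\vee$ satisfies \textup{(H2)};
\item[(iii)] there is an exact functor $M_\infty$, from finite dimensional smooth representations $W$ of $K$ with the central character of $\pi$ to finite modules over a noetherian local ring $(R_\infty,\m_\infty)$, with natural isomorphisms $M_\infty(W)/\m_\infty\cong\Hom_K(W,\pi)^\vee$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is \cite[Thm.~1.9]{BHHMS1} for tame $\brho$, and \cite[Thm.~6.3]{Wa} otherwise. Part (ii) is \cite[Thm.~1.2.1]{BHHMS3}, proved in \S2 of that paper. In (iii), $M_\infty$ is the patching functor of \cite{EGS}, in the form used in \cite[\S8]{BHHMS1} and \cite{Wa}.
\end{proof}

\begin{corollary}\label{cor-H1}
The representation $\pi$ satisfies \textup{(H1)}.
\end{corollary}
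\begin{proof}
We follow Breuil's argument for \cite[Prop.~9.3]{Br}. Let $W=D_0^{(n)}(\brho)$. No constituent $\sigma$ of $W/\soc W$ embeds in $\pi$, so $M_\infty(\sigma)=0$ by Nakayama's lemma. By exactness, $\Hom_K(W,\pi)\to\Hom_K(\soc W,\pi)$ is bijective. Hence an isomorphism $(\soc W)^{\oplus r}\cong\soc_K\pi$ extends to a map $W^{\oplus r}\to\pi$. This map is injective, because it is injective on the socle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Hypotheses (H1) and (H2) hold by Corollary \ref{cor-H1} and Theorem \ref{thm-known}. The first assertion of (i) follows from Corollary \ref{cor-low} and Proposition \ref{prop-E}(i). The second follows from (H1) and Proposition \ref{prop-sharp}. Part (ii) is Corollary \ref{cor-window}, and part (iii) is Theorem \ref{thm-tame}.
\end{proof}

\begin{thebibliography}{BHHMS3}

\bibitem[Br]{Br} C.~Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\GL_2$}, J. Reine Angew. Math. \textbf{692} (2014).

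\bibitem[BHHMS1]{BHHMS1} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. \textbf{234} (2023).

\bibitem[BHHMS2]{BHHMS2} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, arXiv:2102.06188.

\bibitem[BHHMS3]{BHHMS3} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Finite length for unramified $\GL_2$}, arXiv:2501.03644.

\bibitem[BP]{BP} C.~Breuil, V.~Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[BDJ]{BDJ} K.~Buzzard, F.~Diamond, F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[Ch]{Ch} H.~Chan, \emph{On Breuil's lattice conjecture for $\GL_2$}, arXiv:2512.00178.

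\bibitem[CdJ]{CdJ} B.~Conrad, A.~J.~de Jong, \emph{Approximation of versal deformations}, J. Algebra \textbf{255} (2002).

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Adic approximations of complexes, and multiplicities}, Nagoya Math. J. \textbf{54} (1974).

\bibitem[EGS]{EGS} M.~Emerton, T.~Gee, D.~Savitt, \emph{Lattices in the cohomology of Shimura curves}, Invent. Math. \textbf{200} (2015).

\bibitem[GJ]{GJ} E.~Ghate, A.~Jana, \emph{Modular representations of $\GL_2(\F_q)$ using calculus}, preprint (2023).

\bibitem[HW1]{HW1} Y.~Hu, H.~Wang, \emph{Multiplicity one for the mod $p$ cohomology of Shimura curves: the tame case}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[HW2]{HW2} Y.~Hu, H.~Wang, \emph{On the mod $p$ cohomology for $\GL_2$: the non-semisimple case}, Camb. J. Math. \textbf{10} (2022); arXiv:2009.09640.

\bibitem[La]{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

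\bibitem[Le]{Le} D.~Le, \emph{Multiplicity one for wildly ramified representations}, Algebra Number Theory \textbf{13} (2019).

\bibitem[LMS]{LMS} D.~Le, S.~Morra, B.~Schraen, \emph{Multiplicity one at full congruence level}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Mo]{Mo} S.~Morra, \emph{Explicit description of irreducible $\GL_2(\Q_p)$-representations over $\overline{\F}_p$}, J. Algebra \textbf{339} (2011).

\bibitem[Wa]{Wa} Y.~Wang, \emph{On the mod $p$ cohomology for $\GL_2$}, J. Algebra \textbf{636} (2023).

\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
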